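\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\col}{\mathsf{c}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\title{Supersymmetric QCD as the massless sector of a spectral action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every number of colours $N\geq2$ and of flavours $N_f\geq1$ we construct an almost-commutative geometry whose spectral action has a unique vacuum, at which the massless fields and all their renormalizable couplings are exactly those of $\mathcal N=1$ supersymmetric QCD. The spectral triple obeys the first-order condition, and every boson is an inner fluctuation. The model also contains massive scalars and fermions, and we prove that they cannot be avoided. More generally, we show that an almost-commutative geometry with just the fields of an $\mathcal N=1$ gauge theory never reproduces its action if there is a chiral multiplet. This holds for all gauge groups, representations, superpotentials and soft terms. The results are classical and concern the usual truncation of the spectral action.
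\end{abstract}

\maketitle

\section{Introduction}

The spectral action principle \cite{CC97} assigns a gauge theory to the product of a spin manifold with a finite noncommutative space, the Standard Model being the main example \cite{CCM07}. The bosonic couplings of such a theory are computed from the fermionic ones. Supersymmetry also relates these two sets of couplings, and one may ask whether the two sets of relations are compatible.

Van den Broek and Van Suijlekom \cite{BS11} showed that they are for pure Yang--Mills theory. They also gave a spectral triple for quarks, squarks, gluons and gluinos, whose action contains the types of interaction found in supersymmetric QCD. As they point out, that model has too few squarks, its coefficients do not all have the required values, and its action is not supersymmetric. Together with Beenakker they later derived sufficient conditions for supersymmetry of geometries assembled from five building blocks, and found examples to be sparse \cite{BBS1}. Their candidate for the minimal supersymmetric Standard Model (MSSM) has the right particles but the wrong coefficients \cite{BBS3}. Other authors have changed the framework, by supersymmetrizing the bosonic terms by hand \cite{Cha98} or by replacing the spectral triple with a structure built from superfields \cite{IKMSS12,IKMSS13,Wil19}. To our knowledge, ordinary almost-commutative geometries have so far given neither a supersymmetric theory with matter nor a general reason why there should be none.

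Here we provide both. Theorem \ref{thm:nogo} says that a geometry with just the fields of an $\mathcal N=1$ gauge theory has a supersymmetric action only if there are no chiral multiplets. The obstruction lies in the quartic couplings, so that the breaking is not soft. Theorem \ref{thm:main}, our main result, says that the obstruction disappears once massive fields are admitted. For all $N$ and $N_f$ there is a real spectral triple whose low-energy action is that of supersymmetric QCD, with the correct degrees of freedom and the correct value of every coupling.

Two ingredients of the construction are known. The expansion of the scalar potential in closed paths of a diagram is due to Krajewski \cite{Kra97,Kra98}. The exchange of a heavy scalar lowers a quartic coupling \cite{EEGLS12}, and additional scalars have been used in this way to correct the Higgs mass in noncommutative geometry \cite{Ste09,CC12}. What we add is a method to prescribe the kinetic, quadratic, cubic and quartic terms simultaneously, and a potential within reach of this method that reduces to the supersymmetric one.

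The plan of the paper is the following. Section \ref{sec:prel} fixes the conventions, Section \ref{sec:nogo} proves the obstruction, and Section \ref{sec:sqcd} contains the construction and a discussion of its scope.

\section{Preliminaries}\label{sec:prel}

Throughout, $M$ is a closed, flat, four-dimensional spin manifold, and $\|\cdot\|$ is the Hilbert--Schmidt norm. We consider the product of the canonical spectral triple of $M$ with a real, even, finite spectral triple $(\A_F,\cH_F,D_F;J_F,\gamma_F)$. As in \cite{BS11,BBS1}, we require the commutant property and the first-order condition,
\[
[a,J_FbJ_F^{-1}]=0,\qquad [[D_F,a],J_FbJ_F^{-1}]=0\qquad(a,b\in\A_F),
\]
but not orientability or Poincar\'e duality. Unless stated otherwise the finite triple has KO-dimension $6$, as in \cite{CCM07,BBS1}: $J_F^2=1$, $J_FD_F=D_FJ_F$ and $J_F\gamma_F=-\gamma_FJ_F$.

\subsection{Inner fluctuations}
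The fluctuated Dirac operator is $D_A=i\gamma^\mu D_\mu+\gamma_5\otimes\Phi$. Here $D_\mu$ is the covariant derivative of a gauge field for the unitary group of $\A_F$, with skew-Hermitian curvature $\mathbb F_{\mu\nu}$. At each point of $M$,
\begin{equation}\label{eq:fluct}
\Phi=D_F+A_F+J_FA_FJ_F^{-1},\qquad A_F=A_F^*=\sum_j a_j[D_F,b_j]\qquad(a_j,b_j\in\A_F).
\end{equation}
Let $\V$ and $\V^\circ=J_F\V$ be the eigenspaces of $\gamma_F$ for $+1$ and $-1$. The odd self-adjoint operators commuting with $J_F$ are those of the form
\[
\Phi=\begin{pmatrix}0&\Upsilon^*\\ \Upsilon&0\end{pmatrix},\qquad\Upsilon:\V\to\V^\circ,
\]
for which the bilinear form $Y(\psi,\psi')=\langle J_F\psi,\Upsilon\psi'\rangle$ on $\V$ is symmetric. We regard $\Upsilon$ as a symmetric matrix.

\subsection{The spectral action}
The action is $\frac12\langle J\psi,D_A\psi\rangle+\tr f(D_A/\Lambda)$, where $\psi$ is even for the total grading, $f\geq0$ and $f(0)>0$. Its first term describes Weyl fermions in the representation $\V$, with canonical kinetic terms and with mass and Yukawa terms $\frac12Y(\psi,\psi)+\text{h.c.}$ \cite{CCM07}. Constant phases are absorbed in the fields, and `h.c.' refers to the conjugate spinors, which in Euclidean signature are independent variables.

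Of the second term we retain, as is customary, the orders $\Lambda^4$, $\Lambda^2$ and $\Lambda^0$. Up to a constant, and in any KO-dimension, these give the Lagrangian \cite[Eq.~(18)]{BBS1}
\begin{equation}\label{eq:LPhi}
\cL_b=\frac K2\tr_{\cH_F}\Big(-\frac13\mathbb F_{\mu\nu}\mathbb F^{\mu\nu}+[D_\mu,\Phi][D^\mu,\Phi]+\Phi^4-2m_0^2\Phi^2\Big),
\end{equation}
where
\[
K=\frac{f(0)}{4\pi^2},\qquad m_0^2=\frac{2\Lambda^2}{f(0)}\int_0^\infty f(w)\,w\,dw>0 .
\]
In KO-dimension $6$ this becomes
\begin{equation}\label{eq:Lb}
\cL_b=K\Big(-\frac13\tr_\V\mathbb F_{\mu\nu}\mathbb F^{\mu\nu}+\|D_\mu\Upsilon\|^2+\|\Upsilon^*\Upsilon\|^2-2m_0^2\|\Upsilon\|^2\Big).
\end{equation}
From now on, `spectral action' means this truncation.

\section{Supersymmetry in almost-commutative geometries}\label{sec:nogo}

A renormalizable $\mathcal N=1$ gauge theory is given by a compact Lie algebra $\mathfrak g$ with an invariant inner product, a unitary representation $R=\C^n$, and an invariant superpotential \cite{Mar97}. Let an orthonormal basis of $\mathfrak g$ act on $R$ through the Hermitian matrices $T_a$, which in this section include the gauge couplings. Let $\frac16y_{ijk}\phi^i\phi^j\phi^k$ be the cubic part of the superpotential, with $y$ symmetric, and put
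\[
W_i=\tfrac12y_{ijk}\phi^j\phi^k,\qquad H_{ij}=y_{ijk}\phi^k .
\]
Besides the fermionic kinetic terms, the terms of dimension four in the Lagrangian are
\begin{gather}
\tfrac14F^a_{\mu\nu}F^{a\mu\nu}+|D_\mu\phi|^2+V_4(\phi)+\big(\sqrt2\,\lambda^a\phi^*T_a\psi+\tfrac12H_{ij}\psi^i\psi^j+\text{h.c.}\big),\label{eq:susy}\\
V_4(\phi)=\sum_i|W_i|^2+\frac12\sum_a(\phi^*T_a\phi)^2.\notag
\end{gather}
Masses, Fayet--Iliopoulos terms and soft breaking terms have lower dimension and leave \eqref{eq:susy} unchanged.

\subsection{Flat directions}
We begin with an elementary observation that needs no assumption on the fermions.

\begin{prop}\label{prop:flat}
Consider an almost-commutative geometry with at least one scalar field, in any KO-dimension.
\begin{enumerate}
\item The quartic part of its potential is positive definite. Hence, if its scalars are exactly those of supersymmetric QCD with $N_f\geq1$, or those of the MSSM, then its action differs from the supersymmetric one in dimension four.
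\item A configuration at which all fermions are massless is not a local minimum of the potential.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\Phi=\Phi_0+\Phi_1(\phi)$ with $\Phi_1$ real-linear. The scalar kinetic term is canonical when $\frac K2\tr\Phi_1^2=|\phi|^2$. By the Cauchy--Schwarz inequality the quartic potential then satisfies
\[
\tfrac K2\tr\Phi_1^4\geq\frac{2|\phi|^4}{K\dim\cH_F}.
\]
In supersymmetric QCD, $V_4$ vanishes when one squark equals the conjugate of one antisquark and the other scalars are zero. In the MSSM it vanishes when the two neutral Higgs fields are equal and the other scalars are zero. This proves (1). For (2), masslessness means that $\Phi=0$, and there the quadratic part of the potential is $-Km_0^2\tr(\delta\Phi)^2$ (cf.\ \cite{Kra98}).
\end{proof}

\subsection{Chiral multiplets}
A theory without flat directions escapes this argument. To treat all theories at once we average over the scalar fields. The Yukawa matrix of \eqref{eq:susy} is
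\begin{equation}\label{eq:yuk}
\Upsilon_1(\phi)=\begin{pmatrix}0&\Gamma\\ \Gamma^t&H\end{pmatrix},\qquad\Gamma_{ai}=\sqrt2\,(\phi^*T_a)_i .
\end{equation}
Define the positive semidefinite matrices $C=\sum_aT_a^2$ and $P_{ij}=\sum_{k,l}\bar y_{ikl}y_{jkl}$. Let $\Ex$ be the expectation for the complex Gaussian measure with $\Ex(\phi^i\bar\phi^j)=\delta^{ij}$.

\begin{lem}\label{lem:wick}
For any finite family of Hermitian matrices $T_a$ that leave $y$ invariant, we have $\tr PT_a=0$, $\|\Upsilon_1\|^2=\phi^*(P+4C)\phi$, and
\begin{align}
\Ex\|\Upsilon_1^*\Upsilon_1\|^2&=2\tr P^2+4\tr PC+8\tr C^2+8\sum_{a,b}(\tr T_aT_b)^2,\label{eq:E1}\\
\Ex V_4&=\tfrac12\tr(P+C)+\tfrac12\sum_a(\tr T_a)^2.\label{eq:E2}
\end{align}
\end{lem}
\begin{proof}
Invariance means that
\[
y(T_au,u',u'')+y(u,T_au',u'')+y(u,u',T_au'')=0.
\]
Contraction with $\bar y$ gives $3\tr PT_a=0$, and the choice $u=u'=\phi$ gives $HT_a\phi=-T_a^tW$. Multiplying out \eqref{eq:yuk}, we find $\|\Upsilon_1\|^2=2\|\Gamma\|^2+\|H\|^2=\phi^*(4C+P)\phi$ and
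\[
\|\Upsilon_1^*\Upsilon_1\|^2=\|H^*H\|^2+4\|H\Gamma^*\|^2+2\|\Gamma\Gamma^*\|^2 .
\]
We average the three terms with Wick's theorem. Each of the two contractions of $\tr(H^*H)^2$ equals $\tr P^2$. Next, $\Ex(\bar W_iW_j)=\frac12P_{ij}$ and $\|H\Gamma^*\|^2=2\sum_a|T_a^tW|^2$, so that $\Ex\|H\Gamma^*\|^2=\tr PC$. Finally, $(\Gamma\Gamma^*)_{ab}=2\phi^*T_aT_b\phi$, and
\[
\Ex|\phi^*S\phi|^2=|\tr S|^2+\tr SS^*
\]
for every matrix $S$. Hence $\Ex\|\Gamma\Gamma^*\|^2=4\sum_{a,b}(\tr T_aT_b)^2+4\tr C^2$, which proves \eqref{eq:E1}. The same two expectation values give \eqref{eq:E2}.
\end{proof}

\begin{thm}\label{thm:nogo}
Suppose that the terms of dimension four in the action of an almost-commutative geometry are those of an $\mathcal N=1$ gauge theory, possibly with further fermions that do not couple to the scalars. Then $R=0$.

The conclusion persists if $\cH_F$ also contains abelian gauginos, coupled as in \eqref{eq:yuk} to symmetries of $y$, that are dropped from the fermionic action.
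\end{thm}

The last clause concerns the practice of removing trace parts of gauginos \cite{BS11,BBS1}.

\begin{proof}
Put $\kappa=1/K$, and let the family $T_a$ in \eqref{eq:yuk} and in $C$ include the dropped gauginos. These do not contribute to $V_4$, so the right-hand side of \eqref{eq:E2} remains an upper bound when the last sum is taken over $\mathfrak g$ only. We can choose the orthonormal basis of $\mathfrak g$ such that at most one generator, $T_0$, has non-zero trace on $R$. If there is none we put $T_0=0$.

Comparing the scalar kinetic terms, the gauge kinetic terms and the quartic terms of \eqref{eq:Lb} and \eqref{eq:susy}, we obtain
\[
P+4C=\kappa\,1_R,\qquad\tr_RT_0^2\leq\tfrac34\kappa,\qquad\|\Upsilon_1^*\Upsilon_1\|^2=\kappa V_4 .
\]
The second relation is an inequality because $R$ is only part of $\V$. The first relation and $\tr PT_0=0$ give $\kappa\tr T_0=4\tr CT_0$. Therefore
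\[
\kappa^2(\tr T_0)^2\leq16\tr C^2\,\tr T_0^2\leq12\kappa\tr C^2 ,
\]
and consequently
\[
\kappa\,\Ex V_4\leq\tfrac12\tr\big[(P+4C)(P+C)\big]+6\tr C^2=\tfrac12\tr P^2+\tfrac52\tr PC+8\tr C^2 .
\]
By the third relation the left-hand side equals \eqref{eq:E1}. Thus
\[
\tfrac32\tr P^2+\tfrac32\tr PC+8\sum_{a,b}(\tr T_aT_b)^2\leq0 .
\]
All terms are non-negative, so $P=0$ and every $T_a$ vanishes on $R$. Then $\kappa1_R=0$, which means that $R=0$.
\end{proof}

The case $R=0$ does occur: it is the super Yang--Mills system of \cite{BS11}. For $R\neq0$ the discrepancy is large. If the $T_a$ are traceless and the kinetic and Yukawa terms match, Lemma \ref{lem:wick} gives
\[
\Ex\|\Upsilon_1^*\Upsilon_1\|^2-\tfrac83\kappa\,\Ex V_4\geq\tfrac23\tr(P-2C)^2\geq0 .
\]
On average, the quartic potential of the spectral action is then at least $8/3$ times the supersymmetric one.

\section{Supersymmetric QCD}\label{sec:sqcd}

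Proposition \ref{prop:flat} shows that a geometry for supersymmetric QCD, with a stable vacuum, must contain additional scalars and massive fermions. We now show that these suffice.

Fix $N\geq2$ and $N_f\geq1$, and put $k=2N_f$. The index $\alpha=1,\dots,k$ labels the chiral multiplets, with $\sigma_\alpha=1$ for the $N_f$ quarks and $\sigma_\alpha=-1$ for the $N_f$ antiquarks. In this section the $T_a$ are the generators of $\su(N)$ with $\tr T_aT_b=\frac12\delta_{ab}$. We describe the squarks by vectors $\phi_\alpha\in\C^N$, the scalar of an antiquark multiplet being $\phi_\alpha^*$, and we write
\[
t_\alpha=|\phi_\alpha|^2,\qquad t=\sum_\alpha t_\alpha,\qquad G_{\alpha\beta}=\phi_\alpha^*\phi_\beta .
\]
When the coupling $g$ is absorbed in the bosons, the Lagrangian of massless supersymmetric QCD is
\begin{equation}\label{eq:sqcd}
\begin{split}
\cL_{\rm SQCD}={}&\frac1{g^2}\Big(\frac14F^a_{\mu\nu}F^{a\mu\nu}+\sum_\alpha|D_\mu\phi_\alpha|^2+V_D\Big)+\cL_{\rm kin}(\lambda,\psi)\\
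&+\Big(\sum_{\sigma_\alpha=1}\phi_\alpha^*\lambda\psi_\alpha-\sum_{\sigma_\alpha=-1}\psi_\alpha\lambda\phi_\alpha+\text{h.c.}\Big).
\end{split}
\end{equation}
Here $\lambda=\sqrt2\lambda^aT_a$, $\cL_{\rm kin}$ consists of the canonical kinetic terms of the Weyl fermions, and
\begin{equation}\label{eq:VD}
\begin{split}
V_D&=\frac12\sum_a\Big(\sum_\alpha\sigma_\alpha\phi_\alpha^*T_a\phi_\alpha\Big)^2\\
&=\frac14\Big(1-\frac1N\Big)\sum_\alpha t_\alpha^2+\frac12\sum_{\alpha<\beta}\sigma_\alpha\sigma_\beta\Big(|G_{\alpha\beta}|^2-\frac{t_\alpha t_\beta}N\Big).
\end{split}
\end{equation}

\subsection{The finite spectral triple}
We take the real algebra
\begin{equation}\label{eq:alg}
\A_F=M_N(\C)\oplus\C^k\oplus\R^k\oplus\R^2 .
\end{equation}
Its summands are labelled $\col$ (colour), $\alpha$, $\alpha'$, and $0,0'$, in this order. Put $n_\col=N$ and $n_i=1$ for the other labels. We denote by $(i,j)$ the bimodule of complex $n_i\times n_j$ matrices, on which the summand $i$ acts from the left and the summand $j$ from the right. The space $\V$ will be a direct sum of such bimodules. The space $\V^\circ$ is the sum of the corresponding $(j,i)$, and $J_F$ takes the adjoint of a matrix. The commutant property is then automatic.

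The scalar fields will be
\begin{equation}\label{eq:scalars}
\phi_\alpha\in(\col,\alpha),\quad\eta_\alpha\in(\col,\alpha'),\quad x_\alpha\in(\alpha,\alpha'),\quad\chi_{\alpha\beta}\in(\alpha,\beta)\ \ (\alpha<\beta),\quad s\in\R\subset(0,0').
\end{equation}
We write $X$ for any one of them. Each joins two different summands, at least one of which has $n_i=1$, and no two join the same pair.

A \emph{Dirac block} is a linear map $\Upsilon_\E:\E\to\E'$ between two bimodules. It adds $\E\oplus J_F\E'$ to $\V$ and the term $\tr(\xi'\Upsilon_\E\xi)$ to $\frac12Y$, where $\xi\in\E$ and $\xi'\in J_F\E'$. It thus adds $\Upsilon_\E$ and its transpose to $\Upsilon$.

\begin{defin}\label{def:blocks}
A pair $(\V,\Upsilon)$, with $\Upsilon$ a function of the scalars \eqref{eq:scalars}, is \emph{admissible} if it is the direct sum of the following blocks.
\begin{enumerate}
\item The \emph{light block}. It contains $\lambda\in(\col,\col)$, together with $\psi_\alpha\in(\col,\alpha)$ for $\sigma_\alpha=1$ and $\psi_\alpha\in(\alpha,\col)$ for $\sigma_\alpha=-1$. The form $\frac12Y$ is the Yukawa term displayed in \eqref{eq:sqcd}.
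\item For each $\alpha$ a \emph{mirror block}. This is the Dirac block $(\alpha,\col)\to(\alpha',\col)$, $\xi\mapsto\bar x_\alpha\xi$, if $\sigma_\alpha=1$, and $(\col,\alpha)\to(\col,\alpha')$, $\xi\mapsto\xi x_\alpha$, if $\sigma_\alpha=-1$.
\item Finitely many \emph{triangular blocks}. These are Dirac blocks with $\E=\E'=\E_1\oplus\E_2\oplus\E_3$ and
\[
\Upsilon_\E=\begin{pmatrix}m_1&a&d\\0&m_2&b\\0&0&m_3\end{pmatrix}.
\]
Each $\E_r$ is zero or a bimodule $(i,j)\neq(\col,\col)$, and the $m_r$ are positive constants. Each of $a,b,d$ is a constant multiple of left or right multiplication by some $X$ or $X^*$.
\end{enumerate}
We require that every scalar occurs. The finite Dirac operator $D_F$ is the value of $\Phi$ at a point where all scalars are non-zero.
\end{defin}

A triangular block is invertible for all values of the scalars, so its fermions are always massive. The mirror blocks make $\V$ a self-conjugate representation of $U(N)\times U(1)^k$, so that this group has no gauge anomalies. They play no other role.

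We define the \emph{index} $I$ by $\tr_\V T_aT_b=I\delta_{ab}$. The light block contributes $N+N_f$ to it and each mirror block contributes $1$. A triangular block contributes the number of its $\E_r$ that carry the label $\col$. In particular, $I$ is an integer.

\subsection{The product geometry and its inner fluctuations}

\begin{lem}\label{lem:fluct}
An admissible pair defines a real, even, finite spectral triple of KO-dimension $6$. Its fluctuations \eqref{eq:fluct} are exactly the operators $\Phi$ obtained by giving the scalars \eqref{eq:scalars} arbitrary values.
\end{lem}
\begin{proof}
The form $Y$ is symmetric by construction, which gives the signs of KO-dimension $6$. Every entry of $\Phi$ is a constant, a left multiplication or a right multiplication, and $J_F$ interchanges the last two kinds. Hence
\[
\Phi=\Phi_0+L(X)+J_FL(X)J_F^{-1},
\]
where $\Phi_0$ commutes with both actions of $\A_F$ and $L(X)$ is the sum of the left multiplications. Let $X^0$ be the point that defines $D_F$. Then $[D_F,b]=[L(X^0),b]$ for $b\in\A_F$. This operator commutes with the right action, which is the first-order condition.

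Consider a scalar $X\in(i,j)$. In $\sum a[L(X^0),b]$, every occurrence of $X^0$ is replaced by one and the same matrix $\sum a_i(X^0b_j-b_iX^0)$, and similarly for $X^{0*}$. This matrix is real in the case of $s$. A self-adjoint one-form is therefore equal to $L(X')$ for some values $X'$ of the scalars, and it changes $X^0$ into $X^0+X'$.

Conversely, take $a$ in the summand $i$, and let $b$ be the unit of the summand $j$. Then $a[L(X^0),b]$ involves only the scalar that joins $i$ and $j$, with $X^0$ replaced by $aX^0$. Since $X^0\neq0$, this takes every value allowed in \eqref{eq:scalars}. Adding the adjoint and summing over the scalars gives every $L(X')$.
\end{proof}

The real summands have no gauge fields. The gauge field thus consists of a $\mathfrak u(N)$-valued field and $k$ abelian fields $B^\alpha_\mu$. We impose the usual unimodularity condition, that the gauge field be traceless in the left representation. It expresses the trace of the $\mathfrak u(N)$-field in terms of the $B^\alpha_\mu$, and leaves the gauge algebra $\su(N)\oplus\mathfrak u(1)^k$. Following \cite{BS11}, we also restrict $\lambda$ to be traceless in the fermionic action. Corollary \ref{cor:UN} gives a version in which neither restriction is made.

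\subsection{The spectral action}
The $\su(N)$-part of \eqref{eq:Lb} is $\frac13KI\,F^a_{\mu\nu}F^{a\mu\nu}$. We therefore put
\begin{equation}\label{eq:g}
g^2=\frac3{4KI}=\frac{3\pi^2}{f(0)I},\qquad\eps=Kg^2=\frac3{4I}.
\end{equation}
The scalar part of $g^2\cL_b$ is a sum over the blocks. Each block has weight $\eps$, which is small when there are many coloured fermions.

\begin{lem}\label{lem:blocks}
Let $S_\pm=\sum_{\sigma_\alpha=\pm1}\phi_\alpha\phi_\alpha^*$. Up to constants, the light block and a mirror block contribute to the scalar part of $g^2\cL_b$ the terms
\begin{gather*}
2\eps\Big(N\sum_\alpha|D_\mu\phi_\alpha|^2-2Nm_0^2t+N\tr S_+^2+N\tr S_-^2+2\tr S_+\tr S_-\Big),\\
2\eps N\big(|D_\mu x_\alpha|^2-2m_0^2|x_\alpha|^2+|x_\alpha|^4\big),
\end{gather*}
respectively. A triangular block contributes $2\eps$ times
\begin{equation}\label{eq:tri}
\begin{split}
&\|D_\mu a\|^2+\|D_\mu b\|^2+\|D_\mu d\|^2+4m_2\re\tr(d^*ab)\\
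&+2(m_1^2+m_2^2-m_0^2)\|a\|^2+2(m_2^2+m_3^2-m_0^2)\|b\|^2+2(m_1^2+m_3^2-m_0^2)\|d\|^2\\
&+\|aa^*\|^2+\|bb^*\|^2+\|dd^*\|^2+2\|a^*d\|^2+2\|db^*\|^2 .
\end{split}
\end{equation}
\end{lem}
\begin{proof}
In each block, $\Upsilon$ consists of an off-diagonal map and its transpose, which accounts for the factor $2$. In the light block this map sends $\lambda$ to the family of the $\phi_\alpha^*\lambda$ and $-\lambda\phi_\alpha$. Its composition with its adjoint is $\lambda\mapsto S_+\lambda+\lambda S_-$, and we take the trace of this operator and of its square. The mirror block is immediate. For a triangular block,
\[
\Upsilon_\E\Upsilon_\E^*=\begin{pmatrix}m_1^2+aa^*+dd^*&m_2a+db^*&m_3d\\ m_2a^*+bd^*&m_2^2+bb^*&m_3b\\ m_3d^*&m_3b^*&m_3^2\end{pmatrix}.
\]
Adding the squared norms of the entries and inserting the result in \eqref{eq:Lb} gives \eqref{eq:tri}.
\end{proof}

The quartic terms in this lemma all have positive coefficients, whereas some of those in $V_D$ are negative. We remedy this by adding to $V_D$ squares that can be cancelled by a suitable choice of the heavy scalars. For $v>0$ and $h=12k$, define
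\begin{align}
U&=V_D+\tfrac12(t+s^2-v^2)^2+\sum_\alpha Q_\alpha\notag\\
&\qquad+\sum_{\alpha<\beta}\Big(|G_{\alpha\beta}-v\chi_{\alpha\beta}|^2+|\chi_{\alpha\beta}|^4+(t_\alpha+t_\beta)|\chi_{\alpha\beta}|^2\Big),\label{eq:U}\\
Q_\alpha&=h\,(t_\alpha+v^2-|x_\alpha|^2)^2+3h\,|\phi_\alpha x_\alpha-v\eta_\alpha|^2+|\eta_\alpha|^4+|\phi_\alpha^*\eta_\alpha|^2-2t_\alpha^2.\label{eq:Q}
\end{align}
The quadratic part of $U$ is a combination of the $v^2|X|^2$, and its cubic part is
\begin{equation}\label{eq:cubic}
-2v\sum_{\alpha<\beta}\re(\bar\chi_{\alpha\beta}G_{\alpha\beta})-6hv\sum_\alpha\re(\eta_\alpha^*\phi_\alpha x_\alpha).
\end{equation}
Its quartic part $U_4$ is a combination of the $|X|^4$ and of the products $\Pi$ in the first row of the following table. The second row gives their coefficients in $U_4$, and the third is used in the proof below.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
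\Pi&|G_{\alpha\beta}|^2&t_\alpha t_\beta&t_\alpha|\chi_{\alpha\beta}|^2,\ t_\beta|\chi_{\alpha\beta}|^2&t_\alpha s^2&t_\alpha|x_\alpha|^2&|\phi_\alpha^*\eta_\alpha|^2\\ \hline
\text{coefficient}&1+\frac{\sigma_\alpha\sigma_\beta}2&1-\frac{\sigma_\alpha\sigma_\beta}{2N}&1&1&h&1\\
(p,p')&p=p'\leq\frac34&p=p'\leq\frac34&(1,\frac14)&(k,\frac1{4k})&(\frac h2,\frac h2)&(\frac12,\frac12)
\end{array}
\]
Each $\Pi$ involves two scalars, $X_\Pi$ and $X'_\Pi$, of which we take the first to be a squark $\phi$.

\begin{lem}\label{lem:cone}
There is a $\delta>0$, depending only on $N$ and $k$, with the following property. Every combination of the $|X|^4$ and the $\Pi$ whose coefficients are within $\delta$ of those of $U_4$ can be written as
\begin{equation}\label{eq:cone}
\sum_\Pi\Big(p_\Pi|X_\Pi|^4+p'_\Pi|X'_\Pi|^4+2\sqrt{p_\Pi p'_\Pi}\;\Pi\Big)+\sum_X\ell_X|X|^4 .
\end{equation}
Here $p_\Pi,p_\Pi'>0$, $\ell_{\phi_\alpha}\geq2k$ and all $\ell_X\geq\frac18$. These numbers are bounded above in terms of $N$ and $k$.
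\end{lem}
\begin{proof}
For $U_4$ itself choose $(p,p')$ as in the table, so that $2\sqrt{pp'}$ is the coefficient of $\Pi$. The coefficient of $t_\alpha^2$ in $U_4$ is at least $h-\frac32$. Those of $|\chi_{\alpha\beta}|^4$, $s^4$, $|x_\alpha|^4$ and $|\eta_\alpha|^4$ are $1$, $\frac12$, $h$ and $1$. What remains is
\[
\ell_{\phi_\alpha}\geq h-\tfrac32-\tfrac32(k-1)-(k-1)-k-\tfrac h2-\tfrac12=\tfrac52k+\tfrac12,
\]
together with $\ell_\chi=\frac12$, $\ell_s=\frac14$, $\ell_x=\frac h2$ and $\ell_\eta=\frac12$. All required inequalities hold strictly. If the coefficients are varied slightly, we keep the ratios $p/p'$ fixed, and the inequalities persist by continuity.
\end{proof}

\begin{prop}\label{prop:realize}
For every $m_0>0$ there are a $v>0$ and an admissible pair such that
\begin{equation}\label{eq:realize}
g^2\cL_b=\tfrac14F^a_{\mu\nu}F^{a\mu\nu}+\cL_B+\sum_XZ_X|D_\mu X|^2+U+\mathrm{const}.
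\end{equation}
Here $\cL_B$ is a quadratic form in the curvatures of the $B^\alpha_\mu$, and
\[
Z_{\phi_\alpha}=1-\frac1{4k},\qquad Z_{\eta_\alpha}=\frac1{4k},\qquad Z_X=1\ \text{ otherwise}.
\]
The index $I$ and the ratio $v/m_0$ depend only on $N$ and $N_f$.
\end{prop}
\begin{proof}
We choose, in this order, a small number $\tau>0$, a small ratio $v/m_0$ and a large integer $I$. We put $\eps=3/(4I)$, and arrange in the last step that $I$ is indeed the index. Constants in $O(\cdot)$ depend only on $N$, $k$ and $\tau$. The diagonal entries of a triangular block equal $m_0$ unless we specify otherwise.

By Lemma \ref{lem:blocks}, the light and mirror blocks contribute $O(\eps)$ to the coefficients of the $|D_\mu X|^2$, the $m_0^2|X|^2$, the $|X|^4$ and the $\Pi$. They contribute no other terms.

\emph{Step 1: the cubic terms.} Define $y>0$ by $2\eps y^4=\tau$. For each $\alpha<\beta$, and for each $\alpha$, respectively, we take the triangular blocks
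\begin{align*}
(\E_1,\E_2,\E_3)&=\big((\alpha,0),(\col,0),(\beta,0)\big),&(a,b,d)&=y\,(\phi_\alpha^*,\ \phi_\beta,\ -\chi_{\alpha\beta}),\\
(\E_1,\E_2,\E_3)&=\big((\col,0),(\alpha',0),(\alpha,0)\big),&(a,b,d)&=y\,(\eta_\alpha,\ \bar x_\alpha,\ -\phi_\alpha),
\end{align*}
with entries acting from the left. We put $m_2=qy/(4\tau)$, where $q=2v$ in the first case and $q=6hv$ in the second. Then $8\eps m_2y^3=q$, so by \eqref{eq:tri} these blocks give exactly the cubic terms \eqref{eq:cubic}.

Their kinetic coefficients are $2\eps y^2=O(\eps^{1/2})$. Since $4\eps m_2^2y^2=q^2/(8\tau)$, their quadratic coefficients are $O(v^2+\eps^{1/2}m_0^2)$. Their quartic terms are $\tau$ times the $|X|^4$ of the three scalars involved, and $2\tau$ times
\[
(t_\alpha+t_\beta)|\chi_{\alpha\beta}|^2\qquad\text{or}\qquad|\phi_\alpha^*\eta_\alpha|^2+t_\alpha|x_\alpha|^2 .
\]
All of these occur in the table. We fix $\tau$ so small that, for all large $I$, the quartic terms obtained so far have coefficients smaller than $\delta$. The part of $U_4$ that is still missing then has the form \eqref{eq:cone}.

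\emph{Step 2: the products.} For each $\Pi$ we take one triangular block with $b=0$. Define $y,y'>0$ by $2\eps y^4=p_\Pi$ and $2\eps y'^4=p'_\Pi$, and abbreviate $X=X_\Pi$, $X'=X'_\Pi$.

If $\Pi=|X^*X'|^2$, with $X\in(\col,i)$ and $X'\in(\col,j)$, we take
\[
(\E_1,\E_2,\E_3)=\big((\col,0),(i,0),(j,0)\big),\qquad a=yX,\qquad d=y'X'.
\]
If $\Pi=|X|^2|X'|^2$, let $X$ join the summands $i,\tilde\imath$ and let $X'$ join $j,\tilde\jmath$, where $n_i=n_j=1$. We take
\[
(\E_1,\E_2,\E_3)=\big((i,j),(\tilde\imath,j),(i,\tilde\jmath)\big).
\]
Here $a$ is left multiplication by $yX$ or its adjoint, and $d$ is right multiplication by $y'X'$ or its adjoint. As $\E_1$ is one-dimensional, $aa^*=y^2|X|^2$ and $dd^*=y'^2|X'|^2$.

In both cases $\|a^*d\|^2=y^2y'^2\Pi$, so the quartic part of the block is the summand of \eqref{eq:cone} that belongs to $\Pi$. There is no cubic term. The kinetic and quadratic coefficients are $O(\eps^{1/2})$ and $O(\eps^{1/2}m_0^2)$.

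\emph{Step 3: the remaining scalar terms.} The number of blocks used so far does not depend on $I$. The scalar terms of \eqref{eq:realize} that are still missing are therefore
\[
\sum_X\big(z_X|D_\mu X|^2+\omega_X|X|^2+\ell_X|X|^4\big),
\]
with
\[
Z_X-O(\eps^{1/2})\leq z_X\leq Z_X,\qquad\omega_X=O(v^2+\eps^{1/2}m_0^2).
\]
We fix $v/m_0$ so small that, for all large $I$ and all $X$,
\[
z_X\geq\frac1{8k},\qquad\omega_X>-2m_0^2z_X,\qquad\frac{z_X^2}{2\eps\ell_X}\geq1 .
\]
Put $r_X=\lceil z_X^2/(2\eps\ell_X)\rceil$. On the simplex of $r$ non-negative numbers with sum $S$, the sum of the squares takes every value between $S^2/r$ and $S^2$. Hence there are $y_1,\dots,y_{r_X}\geq0$ with
\[
2\eps\sum_ly_l^2=z_X,\qquad2\eps\sum_ly_l^4=\ell_X .
\]
For $X\in(i,j)$ we add $r_X$ blocks with $\E_1=(i,0)$, $\E_2=(j,0)$, $\E_3=0$, $a=y_lX$ and $m_1=m_2=m$. Together they contribute
\[
z_X|D_\mu X|^2+2(2m^2-m_0^2)z_X|X|^2+\ell_X|X|^4 .
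\]
Since $\omega_X>-2m_0^2z_X$, there is an $m>0$ for which the middle coefficient equals $\omega_X$.

\emph{Step 4: the index.} In Step 3 only the blocks for $\phi_\alpha$ and $\eta_\alpha$ carry colour, and each has index $1$. Using $1/(2\eps)=2I/3$ and the bounds of Lemma \ref{lem:cone}, we find that their number is at most
\[
\frac{2I}3\,k\Big(\frac1{2k}+\frac8{(4k)^2}\Big)+2k\leq\frac I2+2k .
\]
The total index of the other blocks is an integer that does not depend on $I$. For large $I$ the index reached so far is thus an integer smaller than $I$. We make up the difference with blocks having $\E_1=(\col,0)$ and $\E_2=\E_3=0$. Each has index $1$ and adds only a constant to the potential. The index is now $I$, so \eqref{eq:g} holds and \eqref{eq:realize} follows.
\end{proof}

\subsection{The massless fields}
It remains to find the vacuum of \eqref{eq:realize} and to expand around it.

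\begin{lem}\label{lem:Q}
We have $Q_\alpha\geq0$, with equality if and only if $\phi_\alpha=\eta_\alpha=0$ and $|x_\alpha|=v$.
\end{lem}
\begin{proof}
We drop the index $\alpha$ and, by homogeneity, put $v=1$. We first show that \eqref{eq:Q} is non-negative even with $h$ replaced by $8$. This is clear if $\phi=0$. Otherwise let $r=|\phi|$ and $e=|\phi^*\eta|/r\leq|\eta|$. The last three terms of \eqref{eq:Q} add up to at least
\[
e^4+r^2e^2-2r^4=-(r^2-e^2)(2r^2+e^2),
\]
so we may assume that $e<r$. The deficit is then at most $2r^4$, and also at most $3r^2(r^2-e^2)$.

If $|x|^2\leq1+r^2/2$, the first term of \eqref{eq:Q} is at least $8(r^2/2)^2=2r^4$. If $|x|^2>1+r^2/2$, then
\[
|\phi x-\eta|^2\geq(r|x|-e)^2=(|x|^2-1)(r^2-e^2)+(r-|x|e)^2\geq\tfrac12r^2(r^2-e^2),
\]
so the second term is at least $12r^2(r^2-e^2)$. In both cases the deficit is covered.

As $h>8$, equality $Q=0$ forces both squares in \eqref{eq:Q} to vanish. Then $|x|^2=1+r^2$ and $\eta=\phi x$, which gives $Q=r^6(3+r^2)$. Hence $r=0$. The converse is clear.
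\end{proof}

\begin{thm}\label{thm:main}
Let $N\geq2$, $N_f\geq1$, and let $f$ and $\Lambda$ be given. There is a real, even, finite spectral triple of KO-dimension $6$, with algebra \eqref{eq:alg}, whose product with $M$ has the following properties.
\begin{enumerate}
\item The scalar potential has a global minimum, which is unique up to gauge transformations. The unbroken gauge algebra is $\su(N)$.
\item The massless fields at this minimum are exactly those of $\mathcal N=1$ supersymmetric QCD with $N_f$ flavours: the gluon, a Weyl gluino, $2N_f$ Weyl quarks and antiquarks, and their $2N_f$ complex scalar partners.
\item When the massive fields are eliminated by their classical equations of motion, the Lagrangian becomes, up to a constant,
\[
\cL_{\rm SQCD}+(\text{terms of dimension at least six}).
\]
The coupling is $g^2=3\pi^2/(f(0)I)$, where $I$ depends only on $N$ and $N_f$.
\end{enumerate}
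\end{thm}

Rescaling $f$ leaves $m_0$ fixed, so one and the same triple gives every value of $g$.

\begin{proof}
We take the triple of Proposition \ref{prop:realize} and Lemma \ref{lem:fluct}.

(1) By Lemma \ref{lem:Q} all terms of \eqref{eq:U} are non-negative, and $U=0$ exactly when
\[
\phi_\alpha=\eta_\alpha=0,\qquad\chi_{\alpha\beta}=0,\qquad|x_\alpha|=v,\qquad s=\pm v .
\]
The unitary group of $\A_F$ acts transitively on this set. So does its unimodular subgroup, because a colour phase acts trivially on the set and can be used to adjust the determinant. The $x_\alpha$ break all $k$ abelian factors, and $\su(N)$ is unbroken.

(2) Near the minimum we use the unitary gauge, in which $x_\alpha$ is positive, and write
\[
x_\alpha=v+\rho_\alpha,\qquad s=v+\rho_0,\qquad\eta_\alpha=\phi_\alpha+\zeta_\alpha .
\]
The quadratic part of $U$ is
\[
v^2\Big(2\rho_0^2+\sum_\alpha\big(4h\rho_\alpha^2+3h|\zeta_\alpha|^2\big)+\sum_{\alpha<\beta}|\chi_{\alpha\beta}|^2\Big).
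\]
Its kernel is parametrized by the $\phi_\alpha$. The term $|D_\mu x_\alpha|^2$ gives a mass to $B^\alpha_\mu$. At the minimum $\Upsilon$ vanishes on the light block, and it is invertible on the mirror blocks and on the triangular blocks. This proves (2).

(3) The fermionic action is a sum over the blocks and is quadratic in the fermions of each. The equations of the massive fermions are therefore solved by setting them to zero. What remains is the fermionic part of \eqref{eq:sqcd}, together with couplings of the quark currents to the $B^\alpha_\mu$.

The massive bosons are eliminated as formal series in the massless fields and their derivatives. To keep track of orders, give the massless fields and $\partial_\mu$ their canonical dimensions as weights. Give weight $2$ to $\rho_0,\rho_\alpha,\chi_{\alpha\beta}$ and weight $3$ to $\zeta_\alpha,B^\alpha_\mu$. We expand \eqref{eq:realize} by weight. The expression $\phi_\alpha x_\alpha-v\eta_\alpha=\rho_\alpha\phi_\alpha-v\zeta_\alpha$ has weight $3$, and the last three terms of $Q_\alpha$ cancel at $\zeta_\alpha=0$. Moreover, $Z_{\phi_\alpha}+Z_{\eta_\alpha}=1$. The full Lagrangian is thus
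\[
\cL_{\rm SQCD}+\frac1{g^2}\Big(\frac12(t+2v\rho_0)^2+h\sum_\alpha(t_\alpha-2v\rho_\alpha)^2+\sum_{\alpha<\beta}|G_{\alpha\beta}-v\chi_{\alpha\beta}|^2\Big)
\]
plus terms of weight at least $6$. In particular, every term containing $\zeta_\alpha$ or $B^\alpha_\mu$ has weight at least $6$.

The mass terms are invertible, so the equations of motion can be solved uniquely by iteration. The solution for each massive field begins at a dimension no lower than its weight, and the leading terms for the fields of weight $2$ are
\[
\rho_0=-\frac t{2v},\qquad\rho_\alpha=\frac{t_\alpha}{2v},\qquad\chi_{\alpha\beta}=\frac{G_{\alpha\beta}}v .
\]
These annihilate the three squares above. The corrections to them, and the terms of weight at least $6$, contribute only in dimension six and higher.
\end{proof}

For the potential, no formal series is needed. Let $U_{\rm eff}(\phi)$ be the minimum of $U$ over all scalars other than the $\phi_\alpha$. Then
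\[
V_D\leq U_{\rm eff}\leq V_D+c_k\,t^3/v^2\qquad(t\leq v^2),
\]
with a constant $c_k$ that depends only on $k$. The lower bound follows from Lemma \ref{lem:Q}. For the upper bound, evaluate $U$ at $s^2=v^2-t$, $x_\alpha^2=v^2+t_\alpha$, $\eta_\alpha=\phi_\alpha x_\alpha/v$ and $\chi_{\alpha\beta}=G_{\alpha\beta}/v$. The flat directions that were forbidden by Proposition \ref{prop:flat} thus reappear, and are lifted at sixth order only.

\begin{cor}\label{cor:UN}
Theorem \ref{thm:main} also holds for supersymmetric QCD with gauge group $U(N)$. In that case neither unimodularity nor tracelessness of $\lambda$ is imposed.
\end{cor}
\begin{proof}
Let the $T_a$ be a basis of $\mathfrak u(N)$, normalized as before. The terms with $1/N$ then drop out of \eqref{eq:VD}, which does not affect the estimates in Lemma \ref{lem:cone}. We must ensure that $\tr_\V T_aT_b=I\delta_{ab}$ also holds for the central generator.

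For $T\in\mathfrak u(N)$, the trace of $T^2$ on a fundamental representation is $\tr T^2$, and on $(\col,\col)$ it is $2N\tr T^2-2(\tr T)^2$. We add two blocks. The first is another copy of $(\col,\col)$, with $Y(\xi,\xi)=m_0\tr\xi^2$. The second is a Dirac block with $\Upsilon_\E=m_0$ on the bimodule $M_N(\C)$ with action $\xi\mapsto a_\col\,\xi\,\bar b_\col$. It contributes $4N\tr T^2+4(\tr T)^2$, so the terms $(\tr T)^2$ cancel.

Both blocks are massive and commute with the two actions of $\A_F$. They contain no scalars and add $3N$ to the index, which is absorbed in Step 4 of Proposition \ref{prop:realize}. The kinetic mixing of the central gauge field with the $B^\alpha_\mu$ has weight $6$. The rest of the proof is unchanged.
\end{proof}

\subsection{Discussion}
Theorem \ref{thm:main} removes the discrepancies of the model in \cite{BS11}, for any number of colours and flavours. Bosons and fermions have the same number of physical degrees of freedom. The gauge, Yukawa and quartic couplings take their supersymmetric values, signs included, and the squarks are massless. Small soft squark masses can be restored at will by changing the numbers $\omega_X$ in Step 3. Neither the action principle nor the first-order condition has been altered, and no constant entry of $D_F$ has been promoted to a field by hand.

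The scope of the result is limited in three ways. First, it is an existence theorem: the entries of $D_F$ are tuned, and we have made no attempt to minimize the number of massive fields. Proposition \ref{prop:flat} shows only that some massive scalars and fermions are necessary. Secondly, it is classical. The massive sector is not supersymmetric, so its loops will shift the low-energy couplings and masses. Thirdly, like the Higgs mechanism in \cite{CCM07}, it uses the truncated action at field values and masses proportional to $m_0$, which is of order $\Lambda$. We make no claim about the untruncated trace, or about curved backgrounds.

For the MSSM, Proposition \ref{prop:flat} shows that the negative result of \cite{BBS3} does not depend on the particular geometry chosen there: no geometry with only the scalars of the MSSM can succeed. Whether the MSSM is the light sector of a larger geometry remains open. This would require extending the construction to several gauge factors and to a non-zero superpotential.

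\end{document}
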